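\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Direct scattering via the spectral theorem]{Direct scattering on steplike, almost periodic infinite-gap backgrounds via the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

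\begin{abstract}
We give a short proof of Grunert's theorem on the scattering data and the Gel'fand--Levitan--Marchenko equation for Schr\"odinger operators with two different backgrounds of Levitan class. The equation follows from Stone's formula, and one elementary bound on spectral projections controls all the gaps.
\end{abstract}

\maketitle

\section{Introduction}

The inverse scattering transform \cite{GGKM} begins with a direct step. One attaches scattering data to a Schr\"odinger operator, finds their properties, and links them to the transformation operator through the Gel'fand--Levitan--Marchenko (GLM) equation.

For decaying potentials this is classical \cite{L,M}. Two different constant backgrounds were treated by Buslaev and Fomin \cite{BF} and by Cohen and Kappeler \cite{CK}, one periodic background by Firsova \cite{Fi}, and two finite-gap backgrounds by Boutet de Monvel, Egorova, and Teschl \cite{BET}. Grunert \cite{G2} extended the direct step to two almost periodic backgrounds with infinitely many gaps. Our purpose is to give a simpler proof of her result, whose setting is as follows.

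\begin{hypothesis}\label{hyp}
The sequences $0\le E_0^\pm<E_1^\pm<\cdots$ satisfy, for some $l>1$ and $c,\alpha>0$,
\[
\sum_{j\ge1}(E_{2j-1}^\pm)^l(E_{2j}^\pm-E_{2j-1}^\pm)<\infty,
\qquad E_{2j+1}^\pm-E_{2j-1}^\pm>cj^\alpha .
\]
\end{hypothesis}

Decreasing $l$ if necessary, we assume $\epsilon:=2l-2\in(0,1]$. Let $\Delta_j^\pm=[E_{2j-1}^\pm,E_{2j}^\pm]$ be the closed gaps and $\ell_j^\pm$ their lengths. Omitting the index $\pm$, the Dubrovin equations read
\begin{equation}\label{dub}
\mu_j'=-2\varsigma_j\sqrt{(E_0-\mu_j)(\mu_j-E_{2j-1})(\mu_j-E_{2j})}
\prod_{n\ne j}\frac{\sqrt{(\mu_j-E_{2n-1})(\mu_j-E_{2n})}}{|\mu_j-\mu_n|}.
\end{equation}
By Levitan \cite{L}, initial points $\mu_j(0)\in\Delta_j$ and signs $\varsigma_j(0)$ determine a $C^1$ solution in which $\mu_j(x)$ runs back and forth through $\Delta_j$, with $\varsigma_j$ changing sign at the endpoints. The potentials
\[
p_\pm(x)=E_0^\pm+\sum_{j\ge1}\big(E_{2j-1}^\pm+E_{2j}^\pm-2\mu_j^\pm(x)\big)
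\]
are almost periodic, and $L_\pm=-d^2/dx^2+p_\pm$ has spectrum $\sigma_\pm=\bigcup_{j\ge0}[E_{2j}^\pm,E_{2j+1}^\pm]$. These operators form the Levitan class. We study the self-adjoint operator $L=-d^2/dx^2+q$ with form domain $H^1(\R)$, where $q$ is real and continuous and
\begin{equation}\label{mom}
\pm\int_0^{\pm\infty}(1+x^2)|v_\pm(x)|\,dx<\infty,\qquad v_\pm:=q-p_\pm .
\end{equation}

The main results of \cite{G2}, Theorems 4.6 and 4.8 there, are our Theorems~\ref{glm} and~\ref{main}. In \cite{G2} a function built from the transmission coefficient is integrated around infinitely many bands. Convergence of the resulting terms is then obtained, in part, by repeated use of a lemma of Firsova on integral equations, and the band edges are handled by a case distinction from \cite{BET}. We replace these steps by three observations.
\begin{itemize}
\item If $U$ is the transformation operator and $F$ the GLM kernel, Stone's formula says that $U(I+F)U^*=I$. This is the GLM equation, and it also gives an explicit formula for $F$.
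\item The spectral projection of a neighborhood of the $j$th gap has a kernel of size $O(1/E_{2j})$. So all gap contributions are summable, whatever the spectrum inside them. Away from the gaps only the Born term needs attention.
\item At a band edge the two half-lines contribute to the Wronskian with the same sign, so no cases arise.
\end{itemize}

The factorization $U(I+F)U^*=I$ is an old idea, going back to Kay and Moses \cite{KM} and Faddeev \cite{Fa}; see also the use of Parseval's identity in \cite{AM}. What we add is a short justification of it in the presence of infinitely many gaps. Lemma~\ref{proj} is a Pr\"ufer-type energy estimate, and Lemma~\ref{max} is in the spirit of the function theory in \cite{SY}. The Wronskian computations in Theorems~\ref{scat} and~\ref{refl} are the usual ones, as in \cite{BET,G2}.

Besides textbook Weyl theory \cite{T}, we quote only two inputs, both of which \cite{G2} also takes as given: Levitan's description of the backgrounds, and the transformation operator of \cite{G1}.

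\section{The Weyl solutions of the background operators}

The reflection $x\mapsto-x$ preserves our assumptions and exchanges $+$ and $-$. We therefore give proofs for $+$ and omit the index when no confusion can arise. We write $k=\sqrt z$ with $\Im k\ge0$, and $W(f,h)=fh'-f'h$. The upper and lower sides of a cut are marked by $\mathrm u$ and $\mathrm l$, and the upper side is meant by default.

Hypothesis~\ref{hyp} implies that $\sum1/E_{2j}<\infty$, that $\sum\ell_jE_{2j}^l<\infty$, and that the gaps are a fixed distance apart. Hence the $n$th factor in \eqref{dub} is at most $1+C\ell_n$, and
\begin{equation}\label{mu}
|\mu_j'(x)|\le C\ell_j\sqrt{E_{2j}}.
\end{equation}
In particular, $p$ is bounded and Lipschitz. The diagonal of the Green function is (\cite{L}; see also \cite[Section 2]{G1})
\begin{equation}\label{g}
g(z,x)=\frac1{2\sqrt{E_0-z}}\prod_{j\ge1}\frac{z-\mu_j(x)}{\sqrt{(z-E_{2j-1})(z-E_{2j})}},
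\end{equation}
where every factor is positive for $z<E_0$. Put $g(z)=g(z,0)$.

Let $\psi_\pm(z,\cdot)\in L^2(\R_\pm)$ and $\breve\psi_\pm(z,\cdot)\in L^2(\R_\mp)$ be the Weyl solutions of $L_\pm$, equal to $1$ at $x=0$. Then $g_\pm(z,x)=g_\pm(z)\psi_\pm\breve\psi_\pm$ and $W(\psi_\pm,\breve\psi_\pm)=\pm1/g_\pm(z)$. So their logarithmic derivatives are
\begin{equation}\label{m}
m_\pm=\frac{g_\pm'\mp1}{2g_\pm},\qquad \breve m_\pm=\frac{g_\pm'\pm1}{2g_\pm},
\qquad\text{where}\quad \frac{g'}{g}=-\sum_j\frac{\mu_j'(x)}{z-\mu_j(x)} .
\end{equation}
Inside the bands $g=\I|g|$, and therefore
\begin{equation}\label{band}
\breve\psi(\la,x)=\ov{\psi(\la,x)}=\psi(\la^{\mathrm l},x),\qquad |g(\la)||\psi(\la,x)|^2=|g(\la,x)| .
\end{equation}

Let $M_\pm$ be the set of poles of $m_\pm(\cdot,0)$ in the open gaps. They are simple and lie among the $\mu_j^\pm(0)$. Let $\hat M_\pm$ be the set of those $\mu_j^\pm(0)$ that are band edges. Near $\Delta_j$ put
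\begin{itemize}
\item $\delta=\hat\delta=z-\mu_j(0)$ if $\mu_j(0)\in M$;
\item $\delta=1$ and $\hat\delta=\sqrt{z-\mu_j(0)}$, cut along the band, if $\mu_j(0)\in\hat M$.
\end{itemize}
In all other cases, and away from the gaps, put $\delta=\hat\delta=1$. A tilde or a hat on a solution denotes multiplication by $\delta$ or $\hat\delta$; statements involving these are local in $z$. By \eqref{g} and \eqref{m}, $\hat\psi$ is a nontrivial solution that depends continuously on $z$ up to the cuts.

Near an edge $E$ let $\tau=\sqrt{z-E}$. At $x=0$ the function $g'/g$ is holomorphic near $E$ and real for real $z$, since $\mu_j'=0$ when $\mu_j=E$. Moreover, $1/g$ is a nonvanishing holomorphic function times $\tau$ if $E\notin\hat M$, and times $1/\tau$ if $E\in\hat M$. Dropping $\hat\delta$ when it does not vanish at $E$, we get, with $c\neq0$,
\begin{equation}\label{edge}
(\hat\psi,\hat\psi')(z,0)=
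\begin{cases}\big(1,\ m(E,0)+c\tau+O(\tau^2)\big),&E\notin\hat M,\\
\big(\tau,\ c+O(\tau)\big),&E\in\hat M.\end{cases}
\end{equation}

We now separate high energies into those far from the gaps and those near them. For a large fixed $\Lambda_0$ let
\[
\cA=\{z:\ |z|\ge\Lambda_0,\ \dist(z,\Delta_j^\pm)\ge|z|^{-1/2}\text{ for all $j$ and both signs}\},
\]
and let $\cB=[\Lambda_0,\infty)\setminus\cA$. The set $\cB$ is covered by intervals $I_j^\pm$ with center $E_{2j}^\pm$ and length $C(E_{2j}^\pm)^{-1/2}$. Hence $\int_\cB\la^{-1/2}d\la<\infty$. In particular, $\cA$ contains arbitrarily large $r>0$, and with each of them the whole circle $|z|=r$.

\begin{lemma}\label{high}
Uniformly for $z\in\cA$ and $x\in\R$,
\[
g_\pm=\frac{\I}{2k}\big(1+O(|k|^{-1-\epsilon})\big),\quad
m_\pm=\pm\I k+O(|k|^{-\epsilon}),\quad \breve m_\pm=\mp\I k+O(|k|^{-\epsilon}).
\]
\end{lemma}

\begin{proof}
Let $d_j=\dist(z,\Delta_j)$. By \eqref{mu}--\eqref{m} it suffices to show that
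\begin{equation}\label{sum}
\sum_j\frac{\ell_j\,(|k|+\sqrt{E_{2j}})}{d_j}=O(|k|^{-\epsilon}).
\end{equation}
If $E_{2j}\notin[|z|/2,2|z|]$, then $d_j\ge c(|z|+E_{2j})$ and the $j$th term is $O(\ell_j/|k|)$. Otherwise $d_j\ge1/|k|$ shows that it is $O(\ell_j|z|)=O(\ell_jE_{2j}^l|k|^{-\epsilon})$.
\end{proof}

Next we remove the edge singularities of $g$. Put $\ell_0=1$ and fix a small $c>0$. For $n\in\{2j-1,2j\}$, $n\ge0$, let $E_n^*$ be the point of the adjacent band at distance $c\ell_j$ from $E_n$. With the principal root, define
\[
\beta(z)=\prod_{n\ge0}\frac2{1+\sqrt{(z-E_n^*)/(z-E_n)}} .
\]
The $n$th factor is holomorphic off the segment between $E_n$ and $E_n^*$, real on the rest of $\R$, and continuous up to that segment. It vanishes only at $E_n$, like a square root. It is both $1+O(\ell_j/|z-E_n|)$ and $O(\min\{1,\sqrt{|z-E_n|/\ell_j}\})$.

Thus the $j$th factor of the product in \eqref{g}, multiplied by the two corresponding factors of $\beta$, is uniformly bounded, and it is $1+O(\ell_j)$ when $d_j\ge1$. Only boundedly many $j$ have $d_j<1$. Together with \eqref{sum} this gives
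\begin{equation}\label{beta}
|\beta(z)g(z,x)|\le C(1+|z|)^{-1/2}\ \text{ for all }z,x,\qquad
\beta=1+O(|k|^{-1-\epsilon})\ \text{ on }\cA.
\end{equation}

\begin{lemma}\label{max}
The function $\Gamma(z;x,y)=\beta(z)g_+(z)\psi_+(z,x)\breve\psi_+(z,y)$ is holomorphic off $\sigma_+$, real on $\R\setminus\sigma_+$, and continuous up to the cuts. There is a constant $C$ such that, if $n\in\{1,2\}$ and $s=\sum_{i\le n}(x_i-y_i)\ge0$,
\begin{equation}\label{Gam}
\prod_{i\le n}|\Gamma(z;x_i,y_i)|\le C(1+|z|)^{-n/2}\E^{-s\Im k}.
\end{equation}
Moreover, $\hat\psi_+$ and $\hat\psi_+'$ are bounded on each half-line $x\ge a$, locally uniformly in $z$ up to the cuts.
\end{lemma}

\begin{proof}
As a function of $x$, $\Gamma$ is the solution with Cauchy data $\beta g(z,y)$ and $\frac12\beta\,(g'(z,y)-1)$ at $x=y$. This gives the first assertion.

The function $(1+|z|)^{n/2}\E^{s\Im k}\prod|\Gamma|$ is subharmonic off $\sigma_+$, because $\log(1+|z|)$, $\Im k$ and $\log|\Gamma|$ are. On $\sigma_+$ it is at most $C$, by \eqref{band} and \eqref{beta}. On a circle $|z|=r$ in $\cA$ it is at most $C\exp(Cr^{-\epsilon/2}\sum|x_i-y_i|)$, by Lemma~\ref{high} and the identity $\Gamma=\beta g(z,y)\exp\int_y^xm$. Apply the maximum principle and let $r\to\infty$ to obtain \eqref{Gam}.

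Finally, given $z_0$, choose $y\le a$ with $\mu_j(y)\ne z_0$ for all $j$. Then $\Gamma(z_0;y,y)\ne0$, and $\hat\psi(z,x)=\hat\psi(z,y)\Gamma(z;x,y)/\Gamma(z;y,y)$ is bounded for $x\ge a$ and $z$ near $z_0$. The differential equation then bounds $\hat\psi''$, and hence $\hat\psi'$.
\end{proof}

\section{The direct scattering problem}

Set
\[
Q_\pm(x)=\pm\int_{x/2}^{\pm\infty}|v_\pm(t)|\,dt,\qquad
\Theta_\pm(x,y)=\big|v_\pm\big(\tfrac{x+y}2\big)\big|+Q_\pm(x+y).
\]
We use the following result of \cite[Theorem 1.1 and Section 3]{G1}, in the form quoted in \cite[(3.3)--(3.6)]{G2}. The equation $-y''+qy=zy$ has the Jost solutions
\begin{equation}\label{jost}
\phi_\pm(z,x)=\psi_\pm(z,x)\pm\int_x^{\pm\infty}K_\pm(x,y)\psi_\pm(z,y)\,dy,
\end{equation}
where $K_\pm$ is real and continuously differentiable for $\pm y\ge\pm x$, and
\begin{gather}
|K_\pm|\le C_\pm(x)Q_\pm(x+y),\qquad
|\partial_xK_\pm|+|\partial_yK_\pm|\le C_\pm(x)\Theta_\pm(x,y),\label{K}\\
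\pm\int_a^{\pm\infty}(1+x^2)\Big|\frac d{dx}K_\pm(x,x)\Big|dx<\infty,\qquad a\in\R.\label{Kd}
\end{gather}
Here $C_\pm$ is continuous and decreases as $x\to\pm\infty$.

By \eqref{mom}, the decreasing function
\[
Q_1(x):=\int_x^\infty\Theta(x,t)\,dt=2Q(2x)+\int_{2x}^\infty Q(t)\,dt
\]
is integrable at $+\infty$. Write \eqref{jost} as $\phi_+=U\psi_+$ with $U=I+K$ on $L^\infty(a,\infty)$. Since $|K(x,t)|\le\kappa(t):=C(a)Q(a+t)$ for $a\le x\le t$, the kernel of $K^{n+1}$ is at most $C(a)Q(x+y)\|\kappa\|_1^n/n!$. Hence $U$ has the inverse $V=I+N$. The kernel $N$ is real, independent of $a$, continuous for $y\ge x$ and zero for $y<x$, and
\begin{equation}\label{N}
N=-K-KN=-K-NK,\qquad |N(x,y)|\le C_aQ(x+y)\quad(a\le x\le y).
\end{equation}
Both $K$ and $N$ are Hilbert--Schmidt on $L^2(a,\infty)$.

\begin{lemma}\label{phi}
The solution $\hat\phi_\pm$ is nontrivial. Together with its derivative it is holomorphic off $\sigma_\pm$ and continuous up to the cuts. Locally uniformly in $z$,
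\begin{equation}\label{close}
|\hat\phi_+-\hat\psi_+|+|\hat\phi_+'-\hat\psi_+'|\le C_aQ_1(x),\qquad x\ge a,
\end{equation}
and likewise at $-\infty$. In particular, $\hat\phi_\pm\in L^2(\R_\pm)$ off $\sigma_\pm$, and
\begin{equation}\label{wr}
W(\phi_\pm,\ov{\phi_\pm})=\pm1/g_\pm\quad\text{on }\inte\sigma_\pm .
\end{equation}
In the closed upper half-plane $\pm\Im(\ov{\hat\phi_\pm}\hat\phi_\pm')\ge0$, with strict inequality on $\inte\sigma_\pm$.
\end{lemma}

\begin{proof}
Nontriviality holds because $U$ is injective. Regularity and \eqref{close} follow from \eqref{jost}, \eqref{K} and Lemma~\ref{max} by dominated convergence. Letting $x\to\pm\infty$ gives \eqref{wr}. For $\Im z>0$, Green's identity gives $\Im(\ov{\hat\phi_+}\hat\phi_+')=\Im z\int_x^\infty|\hat\phi_+|^2$. The sign persists in the limit $\Im z\downarrow 0$, and \eqref{wr} makes it strict on $\inte\sigma_+$.
\end{proof}

Put $\sigma=\sigma_+\cup\sigma_-$, $\sigma^{(2)}=\sigma_+\cap\sigma_-$ and $\sigma_\pm^{(1)}=\clos(\sigma_\pm\setminus\sigma^{(2)})$. Let $W=W(\phi_-,\phi_+)$, $\tilde W=\delta_-\delta_+W$ and $\hat W=\hat\delta_-\hat\delta_+W$. The signs in Lemma~\ref{phi} prevent $\hat\phi_-$ and $\hat\phi_+$ from being proportional inside a band, so
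\begin{equation}\label{nz}
\hat W\ne0\quad\text{on }\inte\sigma_+\cup\inte\sigma_- .
\end{equation}
The Green function of $L$ is
\begin{equation}\label{green}
G(z;x,y)=-\phi_-(z,x)\phi_+(z,y)/W(z),\qquad x\le y.
\end{equation}
Let $\sigma_d=\{\la_n\}$ be the set of eigenvalues of $L$ outside $\sigma$, with norming constants $\gamma_n^\pm=\|\tilde\phi_\pm(\la_n,\cdot)\|_2^{-1}$. The transmission and reflection coefficients are defined on $\sigma_\pm^{\mathrm{u,l}}$ by
\begin{equation}\label{rel}
T_\pm\phi_\mp=\ov{\phi_\pm}+R_\pm\phi_\pm .
\end{equation}
By \eqref{wr}, this means
\begin{equation}\label{TR}
T_\pm=-\frac1{g_\pm W},\qquad R_\pm=\mp\frac{W(\phi_\mp,\ov{\phi_\pm})}{W}.
\end{equation}

\begin{theorem}\label{scat}
The following hold off the band edges and the points of $M_+\cup M_-$, and by continuity wherever the limits exist.
\begin{enumerate}
\item $T_\pm(\la^{\mathrm u})=\ov{T_\pm(\la^{\mathrm l})}$ and $R_\pm(\la^{\mathrm u})=\ov{R_\pm(\la^{\mathrm l})}$ on $\sigma_\pm$.
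\item $R_\pm=T_\pm/\ov{T_\pm}$ on $\sigma_\pm^{(1)}$.
\item $1-|R_\pm|^2=(g_\pm/g_\mp)|T_\pm|^2$ on $\sigma^{(2)}$.
\item $\ov{R_\pm}T_\pm+R_\mp\ov{T_\pm}=0$ on $\sigma^{(2)}$.
\end{enumerate}
In particular, $|R_\pm|\le1$.
\end{theorem}

\begin{proof}
Item (1) holds because $K_\pm$ is real. On $\sigma_+^{(1)}$ the solution $\phi_-$ is real and $g_+$ is imaginary, so both sides of (2) equal $-\ov W/W$. For (3), take the Wronskian of \eqref{rel} with its conjugate and use \eqref{wr}. Item (4) follows from $\ov{R_+W}=R_-W$, which is read off from \eqref{TR}.
\end{proof}

Let $v=v_\pm$ on $\R_\pm$, so that $(1+|x|)v\in L^1(\R)$.

\begin{theorem}\label{asym}
As $\la\to+\infty$ in $\cA$, we have $T_\pm=1+O(\la^{-1/2})$ and $R_\pm=O(\la^{-1/2})$. More precisely,
\begin{equation}\label{born}
R_\pm(\la)=-g_\pm(\la)\int_\R v(t)\breve\psi_\pm(\la,t)^2dt+O(k^{-1-\epsilon}).
\end{equation}
This covers all large $\la\in\sigma^{(2)}$ outside any fixed $\varepsilon$-neighborhood of $\partial\sigma^{(2)}$.
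\end{theorem}

\begin{proof}
By \eqref{band} and Lemma~\ref{high}, $\psi_\pm$ and $\breve\psi_\pm$ are bounded uniformly in $x$ and $\la$. Variation of constants and \eqref{close} give
\[
\phi_+(x)=\psi_+(x)+g_+\int_x^\infty\big(\psi_+(x)\breve\psi_+(t)-\breve\psi_+(x)\psi_+(t)\big)v_+(t)\phi_+(t)\,dt .
\]
As $g_+=O(1/k)$, we get $\phi_+=\psi_++O(1/k)$ uniformly on $\R_+$, and likewise for $\phi_-$ on $\R_-$. Integrating $W(\psi_\pm,\phi_\pm)'=v\psi_\pm\phi_\pm$ over $\R_\pm$ shows that, at $x=0$,
\[
\phi_\pm=1+O(1/k),\qquad \phi_\pm'=m_\pm\phi_\pm\mp\int_{\R_\pm}v\psi_\pm^2\,dt+O(1/k).
\]
By Lemma~\ref{high} it follows that $W=2\I k+O(1)$ and
\[
W(\phi_-,\ov{\phi_+})=-\int_{\R_+}v\breve\psi_+^2\,dt-\int_{\R_-}v\psi_-^2\,dt+O(k^{-\epsilon}).
\]
Since $m_--\breve m_+=O(k^{-\epsilon})$, we have $\psi_-(t)^2-\breve\psi_+(t)^2=O(|t|k^{-\epsilon})$. Now apply \eqref{TR}.
\end{proof}

\begin{theorem}\label{wron}
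The identity $T_\pm=-1/(g_\pm W)$ continues $T_\pm$ analytically to $\C\setminus\sigma$, apart from possible poles at $\sigma_d$ and at the points $\mu_j^\pm(0)$.
\begin{enumerate}
\item $\tilde W$ is holomorphic off $\sigma$, real on $\R\setminus\sigma$, and has conjugate values on $\sigma^{\mathrm u}$ and $\sigma^{\mathrm l}$. Its zeros off $\sigma$ are the $\la_n$. They are simple, and
\[
\Big(\frac{d\tilde W}{dz}(\la_n)\Big)^2=(\gamma_n^+\gamma_n^-)^{-2}.
\]
\item $\hat W$ is continuous up to the cuts. On $\sigma$ it can vanish only at points $E\in\partial\sigma\cup(\partial\sigma_+^{(1)}\cap\partial\sigma_-^{(1)})$. At such a zero, $\hat W(z)=\sqrt{z-E}\,(C+o(1))$ with $C\ne0$, as $z\to E$ in either closed half-plane.
\end{enumerate}
In particular, every bounded set contains only finitely many $\la_n$.
\end{theorem}

\begin{proof}
Regularity and symmetry follow from Lemma~\ref{phi}. Off $\sigma$, $\tilde W$ vanishes exactly when there is an $L^2$ solution. At $\la_n$ the resolvent has a simple pole whose residue is minus the eigenprojection. By \eqref{green} the zero is simple, and $\tilde\phi_-(x)\tilde\phi_+(y)/\frac{d\tilde W}{dz}=u(x)u(y)$. Here $u=\gamma_n^+\tilde\phi_+$ is the normalized eigenfunction, which also equals $\gamma_n^-\tilde\phi_-$ up to sign. This proves (1).

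The location of the zeros in (2) is \eqref{nz}. Let $E$ be such a zero, so that $\hat\phi_+(E)$ and $\hat\phi_-(E)$ are proportional. Choose $x_0$ where they do not vanish and put $\fm_\pm(z)=\hat\phi_\pm'(z,x_0)/\hat\phi_\pm(z,x_0)$. By symmetry we may take $\Im z\ge0$. Then $\pm\Im\fm_\pm\ge0$, so the common value $\fm_+(E)=\fm_-(E)$ is real. We claim that
\begin{equation}\label{herg}
\pm\big(\fm_\pm(z)-\fm_\pm(E)\big)=c_\pm\tau+o(\tau),\qquad\text{with $c_\pm\ne0$ if $E\in\partial\sigma_\pm$.}
\end{equation}
If $E\notin\sigma_+$, then $\fm_+$ is holomorphic at $E$ and $c_+=0$. If $E\in\partial\sigma_+$, consider
\[
W(\hat\phi_+(E),\hat\phi_+(z))-W(\hat\psi_+(E),\hat\psi_+(z)).
\]
By \eqref{close} this tends to $0$ as $x\to\infty$, and its $x$-derivative is $O(|z-E|Q_1(x))$. So it is $O(\tau^2)$ at $x_0$. The second Wronskian changes by $O(\tau^2)$ between $0$ and $x_0$, and by \eqref{edge} it equals $\pm c\tau+O(\tau^2)$ at $0$. Dividing the first Wronskian by $\hat\phi_+(E,x_0)\hat\phi_+(z,x_0)$ proves \eqref{herg}.

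The left side of \eqref{herg} has nonnegative imaginary part. Hence $\Im(c_\pm\tau)\ge0$ in the open quadrant $0<\arg\tau<\pi/2$, and the inequality is strict if $c_\pm\neq0$. At least one of $c_\pm$ is nonzero, so $c_++c_-\ne0$. Now (2) follows from $\hat W=\hat\phi_-\hat\phi_+(\fm_+-\fm_-)$ at $x_0$. By (2), zeros cannot accumulate at an edge.
\end{proof}

\begin{theorem}\label{refl}
$R_\pm$ is continuous on $\inte\sigma_\pm^{\mathrm{u,l}}$. It is also continuous at each $E\in\partial\sigma_\pm$ with $\hat W(E)\ne0$. There $R_\pm(E)=-1$ if $E\notin\hat M_\pm$, and $R_\pm(E)=1$ if $E\in\hat M_\pm$.
\end{theorem}

\begin{proof}
We have $R_+=-W(\hat\phi_-,\ov u)/W(\hat\phi_-,u)$ for any nonzero real multiple $u$ of $\phi_+$. With \eqref{nz} this gives the first claim. At an edge take $u=\phi_+$ if $E\notin\hat M_+$, and $u=|\tau|\phi_+$ otherwise. Along the band, $u$ tends to a nonzero multiple of $\hat\phi_+(E)$. Since $g_+$ is imaginary and $K$ is real, \eqref{m} shows that this limit is real in the first case and imaginary in the second.
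\end{proof}

\section{The Gel'fand--Levitan--Marchenko equation}

Let $d\rho_\pm=g_\pm\,d\la/(2\pi\I)$, and let $\oint$ denote the integral over the upper side of a cut minus that over the lower side. If $h$ has conjugate values on the two sides, then $\oint h\,d\rho=\frac1\pi\Im\int hg\,d\la$. For a Borel set $B\subset\R$ that is bounded above, define $F_\pm^B=F_{r,\pm}^B+F_{h,\pm}^B+F_{d,\pm}^B$ by
\begin{align*}
F_{r,\pm}^B(x,y)&=\oint_{\sigma_\pm\cap B}R_\pm(\la)\psi_\pm(\la,x)\psi_\pm(\la,y)\,d\rho_\pm(\la),\\
F_{h,\pm}^B(x,y)&=\int_{\sigma_\mp^{(1),\mathrm u}\cap B}|T_\mp(\la)|^2\psi_\pm(\la,x)\psi_\pm(\la,y)\,d\rho_\mp(\la),\\
F_{d,\pm}^B(x,y)&=\sum_{\la_n\in B}(\gamma_n^\pm)^2\tilde\psi_\pm(\la_n,x)\tilde\psi_\pm(\la_n,y).
\end{align*}
For $B=(-\infty,\Lambda]$ we use the superscript $\Lambda$.

These functions are real, symmetric and continuous, and they are bounded on each quadrant $\pm x,\pm y\ge a$. Indeed, the sum is finite, and the suprema of the integrands over the quadrant are locally bounded except for singularities $O(|\la-E|^{-1/2})$ at the edges. For $F_r$ this follows from $|R|\le1$, \eqref{band} and \eqref{beta}, even on all of $\R^2$. For $F_h$ write
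\[
|g_-||T_-\psi_+|^2=\frac{|\hat\delta_-|^2}{|g_-|}\,\frac{|\hat\psi_+|^2}{|\hat W|^2},
\]
and use Lemma~\ref{max}, Theorem~\ref{wron}(2), and $|\hat\delta_-|^2/|g_-|=O(|\tau|)$ at the edges of $\sigma_-$.

\begin{lemma}\label{stone}
The spectral projections $\chi_B(L)$ and $\chi_B(L_+)$ have continuous kernels $e^B$ and $e_+^B$, bounded on each quadrant $x,y\ge a$. With $V$ acting in both variables,
\begin{equation}\label{key}
e_+^B+F_+^B=(V\otimes V)\,e^B .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{wron}, $G$ is continuous up to the real axis except for poles at the $\la_n$ and singularities $O(|z-E|^{-1/2})$ at the edges. By Stone's formula, the spectral measure therefore consists of the atoms at the $\la_n$ and the density $\frac1\pi\Im G$ on $\sigma$. On $\sigma_+$, \eqref{green}--\eqref{TR} give
\[
G=g_+\big(\ov{\phi_+(x)}+R_+\phi_+(x)\big)\phi_+(y).
\]
On $\sigma_-^{(1)}$ we have $G=g_-T_-\phi_-(x)\phi_+(y)$ with $\phi_+$ real. There \eqref{rel} and Theorem~\ref{scat}(2) give $2\Re(T_-\phi_-)=|T_-|^2\phi_+$. Altogether,
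\begin{align*}
e^B(x,y)={}&\oint_{\sigma_+\cap B}\big(\ov{\phi_+(x)}+R_+\phi_+(x)\big)\phi_+(y)\,d\rho_+\\
&+\int_{\sigma_-^{(1),\mathrm u}\cap B}|T_-|^2\phi_+(x)\phi_+(y)\,d\rho_-
+\sum_{\la_n\in B}(\gamma_n^+)^2\tilde\phi_+(x)\tilde\phi_+(y).
\end{align*}
Each term is symmetric, so the restriction $x\le y$ can be dropped. For $L_+$ the same computation gives $e_+^B=\oint_{\sigma_+\cap B}\ov{\psi_+(x)}\psi_+(y)\,d\rho_+$. Now use $V\phi_+=\psi_+$. The bounds preceding the lemma justify Fubini's theorem.
\end{proof}

To let $B$ exhaust $\R$, we need one estimate near the gaps.

\begin{lemma}\label{proj}
For large $j$ and every Borel set $B\subset I_j^\pm$, we have $|e^B|+|e_+^B|\le C/E_{2j}^\pm$ on $\R^2$.
\end{lemma}

\begin{proof}
Let $H$ be $L$ or $L_+$. Its potential is $w+u$, with $w$ bounded and Lipschitz and $u\in L^1(\R)$. Put $\la=E_{2j}^\pm$ and take $f=\chi_B(H)f$ with $\|f\|_2=1$. Then $h=(H-\la)f$ satisfies $\|h\|_2\le C/\sqrt\la$. Also $\|f'\|_2\le C\sqrt\la$, since $u$ is infinitesimally form bounded.

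The energy $\mathcal E=|f'|^2+(\la-w)|f|^2$ is integrable. It is bounded because $f'\in L^2$ and $f''\in L^1+L^2$. Its derivative is
\[
\mathcal E'=2\Re\big(\ov{f'}(uf-h)\big)-w'|f|^2 .
\]
As $|ff'|\le\mathcal E/\sqrt\la$ for large $\la$, we obtain
\[
\sup\mathcal E\le\int|\mathcal E'|\le\frac{2\|u\|_1}{\sqrt\la}\sup\mathcal E+C .
\]
Thus $\sup\mathcal E\le C$ and $\|f\|_\infty^2\le C/\la$. Finally, $\|\chi_B(H)\|_{L^1\to L^\infty}\le\|\chi_B(H)\|_{L^2\to L^\infty}^2$.
\end{proof}

\begin{lemma}\label{Fr}
The functions $F_{r,\pm}^\Lambda$ are bounded uniformly in $\Lambda$ and $(x,y)\in\R^2$. As $\Lambda\to\infty$ they converge uniformly on $\R^2$ to a bounded continuous function $F_{r,\pm}$.
\end{lemma}

\begin{proof}
It suffices to show that $F_r^{(\Lambda,\Lambda']}\to0$ uniformly in $x$, $y$ and $\Lambda'>\Lambda$. For $B\subset I_j^\pm$, the bound $|R|\le1$ gives
\[
|F_r^B(x,y)|\le\tfrac12\big(e_+^B(x,x)+e_+^B(y,y)\big)\le C/E_{2j}^\pm .
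\]
This is summable, which disposes of $\cB$. For $B=\cA\cap(\Lambda,\Lambda']$, \eqref{born} gives
\[
F_r^B(x,y)=-\frac1\pi\int_\R v(t)\Big(\Im\int_B\Pi\,d\la\Big)dt+O(\Lambda^{-\epsilon/2}),
\qquad \Pi=g^2\psi(x)\psi(y)\breve\psi(t)^2 .
\]

Let $s=x+y-2t$. If $s\ge0$, put $f=\Gamma(z;x,t)\Gamma(z;y,t)=\beta^2\Pi$. If $s<0$, put $f=\Gamma(z;t,x)\Gamma(z;t,y)$, which equals $\beta^2\ov\Pi$ on the bands. In both cases $|f|\le C|z|^{-1}\E^{-|s|\Im k}$ by \eqref{Gam}. Using \eqref{beta} on $\cA$ and $\int_\cB d\la/\la<\infty$, we find
\[
\Big|\Im\int_B\Pi\,d\la\Big|\le\Big|\Im\int_\Lambda^{\Lambda'}f\,d\la\Big|+o(1),
\]
uniformly in $x,y,t,\Lambda'$. Apply Cauchy's theorem to $f$ in the half-annulus $\Lambda<|z|<\Lambda'$, $\Im z>0$. Since $f$ is real on the negative axis, only the two arcs contribute to the imaginary part. Each of them is at most
\[
C\int_0^\pi\E^{-|s|\sqrt\Lambda\sin(\theta/2)}d\theta\le\frac C{1+|s|\sqrt\Lambda}.
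\]
Therefore
\[
|F_r^B(x,y)|\le C\int_{|x+y-2t|<\Lambda^{-1/4}}|v(t)|\,dt+C\Lambda^{-1/4}\|v\|_1+o(1).
\]
This tends to $0$ uniformly because $v\in L^1(\R)$.
\end{proof}

\begin{lemma}\label{Fhd}
On each quadrant $\pm x,\pm y\ge a$, the functions $F_{h,\pm}^\Lambda$ and $F_{d,\pm}^\Lambda$ are bounded uniformly in $\Lambda$. They converge there uniformly to continuous functions $F_{h,\pm}$ and $F_{d,\pm}$. In particular, for $\pm y\ge\pm x$ all these functions are bounded by a function of $x$ that decreases as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
At high energies both terms come from the sets $I_j^+\setminus\sigma_+$. If $B$ lies in such a set, then $e_+^B=0$. So \eqref{key} and Lemma~\ref{proj} give $|F_+^B|\le C_a/E_{2j}^+$ on the quadrant. Take $B\subset\sigma_-$ for $F_h$ and $B\cap\sigma_-=\emptyset$ for $F_d$, and sum over $j$.
\end{proof}

\begin{theorem}\label{glm}
The function $F_\pm=F_{r,\pm}+F_{h,\pm}+F_{d,\pm}$ satisfies the GLM equation
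\[
K_\pm(x,y)+F_\pm(x,y)\pm\int_x^{\pm\infty}K_\pm(x,t)F_\pm(t,y)\,dt=0,\qquad \pm(y-x)>0 .
\]
\end{theorem}

\begin{proof}
Let $f,h\in C_c(a,\infty)$ be real. Then $V^*f$ and $V^*h$ lie in $L^1\cap L^2(a,\infty)$; extend them by zero. For $B=(-\infty,\Lambda]$, \eqref{key} gives
\[
\langle f,\chi_B(L_+)h\rangle+\iint F^\Lambda(x,y)f(x)h(y)\,dx\,dy=\langle V^*f,\chi_B(L)V^*h\rangle .
\]
As $\Lambda\to\infty$, both projections tend strongly to $I$, and $F^\Lambda\to F$ uniformly on the quadrant. Hence $I+F=VV^*$ on $L^2(a,\infty)$. Multiplying by $U$ yields $K+F+KF=N^*$. The kernel of $N^*$ vanishes for $y>x$, and the kernel on the left is continuous there. As $a$ is arbitrary, the theorem follows.
\end{proof}

Written out in terms of kernels, $I+F=VV^*$ says that
\begin{equation}\label{FN}
F(x,y)=N(x,y)+\int_y^\infty N(x,t)N(y,t)\,dt,\qquad y\ge x .
\end{equation}
The estimates for $F$ follow from this formula.

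\begin{lemma}\label{est}
We have $F_\pm\in C^1(\R^2)$. For $\pm y\ge\pm x$,
\[
|F_\pm(x,y)|\le\tilde C_\pm(x)Q_\pm(x+y),\qquad
|\partial_xF_\pm|+|\partial_yF_\pm|\le\tilde C_\pm(x)\Theta_\pm(x,y),
\]
where $\tilde C_\pm>0$ is continuous and decreases as $x\to\pm\infty$. Moreover,
\[
\pm\int_a^{\pm\infty}(1+x^2)\Big|\frac d{dx}F_\pm(x,x)\Big|dx<\infty,\qquad a\in\R .
\]
\end{lemma}

\begin{proof}
Let $a\le x\le y$. Constants may depend on $a$; the best ones are nonincreasing in $a$ and so have a continuous decreasing majorant. The two identities in \eqref{N} show that $N$ is $C^1$ for $y\ge x$, with
\begin{align*}
N_x&=-K_x+K(x,x)N(x,y)-\int_x^yK_x(x,t)N(t,y)\,dt,\\
N_y&=-K_y-N(x,y)K(y,y)-\int_x^yN(x,t)K_y(t,y)\,dt .
\end{align*}
Since $Q$ is decreasing, both integrals are $O(Q(x+y)Q_1(x))$. Hence $|N_x|+|N_y|\le C\Theta$. Differentiating \eqref{FN} gives
\begin{align*}
F_x&=N_x+\int_y^\infty N_x(x,t)N(y,t)\,dt,\\
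F_y&=N_y-N(x,y)N(y,y)+\int_y^\infty N(x,t)N_x(y,t)\,dt .
\end{align*}
These integrals and the one in \eqref{FN} converge locally uniformly and are again $O(Q(x+y)Q_1(x))$. This proves both pointwise bounds. Since $N(x,x)=-K(x,x)$, it also shows that
\[
\frac d{dx}F(x,x)=-\frac d{dx}K(x,x)+O\big(Q(2x)Q_1(x)\big).
\]
At $+\infty$ the function $xQ(2x)$ is integrable and $xQ_1(x)$ is bounded. So \eqref{Kd} gives the moment condition.

By symmetry, $F$ is $C^1$ across the diagonal once $F_x-F_y\to0$ as $y\downarrow x$. Each $F^\Lambda$, and hence $F$, satisfies
\[
(\partial_x+\partial_y)(F_x-F_y)=(p(x)-p(y))F
\]
in the sense of distributions. For $y>x$ the function $F_x-F_y$ is continuous, and it is integrable along rays in the direction $(1,1)$. Therefore
\[
(F_x-F_y)(x,y)=-\int_0^\infty\big(p(x+s)-p(y+s)\big)F(x+s,y+s)\,ds .
\]
As $p$ is Lipschitz, this is $O(y-x)$.
\end{proof}

We have now proved all parts of the main theorem.

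\begin{theorem}\label{main}
Assume Hypothesis~\ref{hyp} and \eqref{mom}. The scattering data
\[
\mathcal S=\big\{R_\pm(\la),\,T_\pm(\la),\ \la\in\sigma_\pm^{\mathrm{u,l}};\quad \la_n\in\R\setminus\sigma,\ \gamma_n^\pm>0\big\}
\]
satisfy Theorems~\ref{scat}--\ref{refl}. The integrals and the series formed from them converge as stated in Lemmas~\ref{Fr} and~\ref{Fhd}. Their sum $F_\pm$ satisfies the GLM equation and the estimates of Lemma~\ref{est}.
\end{theorem}

\begin{remark}
We have made explicit two points that \cite{G2} leaves implicit. First, the continuation of $T_\pm$ must be allowed poles at the eigenvalues. Second, the bounds and the uniform convergence for $F_{h,\pm}$, $F_{d,\pm}$ and $F_\pm$ refer to $\pm y\ge\pm x$ and to quadrants, respectively. They cannot hold on all of $\R^2$ in general, since each $\tilde\psi_\pm(\la_n,x)$ is unbounded as $x\to\mp\infty$.
\end{remark}

\end{document}
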